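# A short proof of the cut-set bound for network error correction with unequal link capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Ho, Effros and Avestimehr proved a generalized cut-set bound on the capacity of a network with arbitrary link capacities and up to $z$ adversarial links. This paper gives a short proof, in which two copies of the source side of a cut are connected to a single copy of the sink side. The proof also applies to networks with cycles, and its bound can be smaller than the original by an arbitrarily large factor. Short coding arguments show that the bound is tight on the two-node network and on zig-zag networks with sufficiently large feedback links.

## I. Introduction

Network error correction was introduced by Yeung and Cai [2], [3]. They showed that when all links have unit capacity, an adversary on $z$ links reduces the capacity by $2z$. Kim, Ho, Effros and Avestimehr [1] considered unequal link capacities, where links that cross a cut backwards can raise the capacity by exposing the adversary. Their main general result is a cut-set upper bound that accounts for this feedback [1, Theorem 1]. Their second theorem gives the capacity of a two-node network [1, Theorem 2].

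The bound is proved in [1] in stages. Some links are erased, and two messages that agree on part of the cut are found by counting. An attack on the first message is constructed, and its effects are followed through the feedback links. A second attack, on the other message, is then tailored to reproduce those effects. The two attacks need different hypotheses. The two-node network has cycles and is given a separate converse.

We replace the erasure step and the two attacks by one construction. Two copies of the source side, holding different messages, communicate with the same sink side. Each copy can regard the other as the adversary, so the sink must output both messages. Since there is only one sink, no corrupted values need to be tracked or matched. The hypothesis becomes symmetric and weaker, and acyclicity is not used.

The counting step is the usual one for Singleton bounds [2]. The sets of links involved, and the idea of replaying undisturbed values on feedback links, come from [1]. Wiring together copies of a system is a standard method in distributed computing, due to Fischer, Lynch and Merritt [6]. Mallick and Chebolu [7] recently used a mixed execution, with a matching comparison of two fault sets, for Byzantine hypothesis testing. In network coding, the closest precedent for treating the two attacks symmetrically is the bound of Kosut, Tong and Tse for adversarial nodes [4, Theorem 1 and Appendix A]. Yang, Ho and Huang [5] give a different bound for feedback links of small capacity, which we do not consider.

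Section II gives the model. Section III contains the entire proof of the upper bound and uses no outside results. Section IV is a supplement on tightness: it reproves [1, Theorem 2] and treats four-node and zig-zag networks. Section V concludes.

## II. Preliminaries

A network is a finite directed multigraph $\mathcal G$ with a source $s$, a sink $t$, and a capacity $r(l)$ for each link $l$. We write $r(L)=\sum_{l\in L}r(l)$. A link is *upstream* of another if some directed path begins with the first and ends with the second. Paths may revisit nodes.

A *code* with message set $X$ is a fixed finite sequence of transmissions. In each, a node sends a value on an outgoing link. The value is a function of what has been delivered to that node so far, and also of the message if the node is $s$. At the end, $t$ outputs a message. The whole word carried by link $l$ lies in a set of size at most $q^{r(l)}$, and the rate is $\log|X|/\log q$. Block codes are included by enlarging $q$. The codes of [1] on acyclic networks are those in which links transmit in topological order.

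A *run* consists of a message and a delivered value for every transmission. A link *errs* in a run if it ever delivers something other than what was sent. A code is *$z$-error correcting* if $t$ outputs the message in every run in which at most $z$ links err. The *capacity* is the supremum of the rates of such codes.

A *cut* is a partition $(S,S^c)$ of the nodes with $s\in S$ and $t\in S^c$. Let $Q$ be the set of *forward* links, from $S$ to $S^c$, and let $Q^R$ be the set of *feedback* links, from $S^c$ to $S$. As in [1], some examples have *reliable* links inside $S$ or $S^c$. These have unlimited capacity and never err.

## III. Upper bounds

**Definition 1.** A partition of $Q$ into four possibly empty sets $F,Z_1,Z_2,T$ is *admissible* if there are $W_1,W_2\subseteq Q^R$ such that, for $i=1,2$:

- (a) $|F|+|Z_i|+|W_i|\le z$;
- (b) every path from a link of $Z_i$ to a link of $T$ contains a link of $F\cup W_i$.

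**Lemma 1.** *For every admissible partition of a cut in any network, every $z$-error correcting code satisfies $|X|\le q^{r(T)}$.*

*Proof.* Define the *record* of a message to be the run in which the links of $F$ deliver fixed dummy words and no other link errs. It suffices to show that if the records of $x_1$ and $x_2$ agree on $T$, then $x_1=x_2$.

Take two copies $S_1,S_2$ of $S$, holding $x_1,x_2$ respectively, and one copy of $S^c$. Execute the code with $S_1$ and $S_2$ in step. Links inside each of the three parts work correctly, and the links across the cut are wired as follows.

| Link | Receiver | Value delivered |
|---|---|---|
| in $Z_1$ | $S^c$ | what $S_2$ sends |
| in $Z_2$ | $S^c$ | what $S_1$ sends |
| in $F\cup T$ | $S^c$ | its common value in the two records |
| in $W_i$ | $S_i$ | its value in the record of $x_i$ |
| in $Q^R\setminus W_i$ | $S_i$ | what $S^c$ sends |

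Fix $i$ and look only at $S_i$ and $S^c$. This is a run of the original network with message $x_i$, in which only links of $F\cup Z_i\cup W_i\cup T$ can err.

In fact no link of $T$ errs. Let $U$ consist of the heads of the links in $Z_i$ and all nodes reachable from them without using $F\cup W_i$. A link entering a node outside $U$ either replays the record of $x_i$, or works correctly and comes from a node outside $U$. By induction on the transmissions, the nodes outside $U$ send exactly what they send in that record. By (b), these nodes include the tails of all links in $T$.

By (a), at most $z$ links err, so $t$ outputs $x_i$. This holds for both $i$, and there is only one $t$. Hence $x_1=x_2$. ∎

We now state the bound of [1]. Choose $F\subseteq Q$ and $Z_1,Z_2\subseteq Q\setminus F$, and put $T=Q\setminus(F\cup Z_1\cup Z_2)$. A feedback link is *directly downstream* of $Z_i$ if a path leads to it from a link of $Z_i$ with no crossing of the cut in between. Taking all paths in $\mathcal G-F$, let

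- $W_1$ be the set of feedback links directly downstream of $Z_1$ and upstream of a link in $T$;
- $W_2$ be the set of feedback links directly downstream of $Z_2$ and upstream of a link in $Q\setminus(F\cup Z_2)$.

Let $C_z(Q)$ be the minimum of $r(T)$ over all choices with $|Z_i\cup W_i|\le z-|F|$ for $i=1,2$.

**Theorem 1** (generalized cut-set upper bound [1, Theorem 1]). *Every $z$-error correcting code satisfies*
$$\log|X|\le \min_Q C_z(Q)\cdot\log q,$$
*where the minimum is over all cuts.*

*Proof.* A path in $\mathcal G-F$ from $Z_i$ to $T$ must return to $S$, and the first link on which it does so belongs to $W_i$. Thus $F,\ Z_1,\ Z_2\setminus Z_1,\ T$ is admissible, and Lemma 1 applies. ∎

The definition of $C_z(Q)$ makes the adversary block the paths from $Z_2$ to $Z_1$ as well. Lemma 1 does not, and the following example shows that this matters.

**Example.** Let $z=4$, $S=\{s,B,D\}$ and $S^c=\{A_1,A_2,t\}$. The links are:

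- reliable links $s\to B$, $s\to D$, $A_1\to t$ and $A_2\to t$, so that no other cut has finite capacity;
- three pairs of parallel links of capacity $H$, namely $s\to A_1$, $s\to A_2$ and $D\to t$;
- three unit links $B\to t$;
- one feedback link from each $A_j$ to each of $B$ and $D$.

Take $F=\emptyset$ and $W_j=\{A_j\to B\}$, and let $Z_j$ consist of the pair $s\to A_j$ and the $j$th link $D\to t$. Lemma 1 bounds the capacity by $3$.

In contrast, $C_4(Q)\ge H$. Suppose that some choice allowed in its definition leaves no link of capacity $H$ in $T$. Adding the two constraints gives
$$2|F|+|Z_1|+|Z_2|+|W_1|+|W_2|\le 8.$$
Since $|Q|=9$, the set $T$ contains a link $B\to t$. Hence each pair $s\to A_j$, together with $A_j\to B$, contributes at least 3 to the left side, with equality only if the pair lies in a single $Z_i$. The pair $D\to t$ contributes at least 2. So equality holds throughout, no link into $D$ lies in $W_2$, and each $Z_i$ consists of one pair $s\to A_j$ and its own link $D\to t$. But if $Z_2$ contains the pair $s\to A_j$, then $A_j\to D$ lies in $W_2$ by definition, a contradiction.

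## IV. Coding strategies for some families of networks

In this section capacities are positive integers, as in the constructions of [1]. Fix a prime $p\ge r(Q)$ and an integer $k\le r(Q)$. A message $x\in\mathbb F_p^{kN}$ is read as $N$ polynomials of degree less than $k$. Each forward link $l$ is assigned $r(l)$ evaluation points of its own, and its *share* consists of the $Nr(l)$ values at those points. This is a Reed–Solomon code, so the shares of any links of total capacity at least $k$ determine $x$. Both strategies below have block length $N+O(\log N)$, so their rates tend to $k$.

### A. Two-node network

This network has $n$ links from $s$ to $t$ and $m$ links from $t$ to $s$. Let $D_j$ be the sum of the $j$ smallest forward capacities. The sink will form a short list of candidates and ask for coordinates that distinguish them. This device is familiar from interactive communication and from list decoding with side information [8], [9].

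**Theorem 2** ([1, Theorem 2]). *The capacity is $0$ if $n\le2z$, and is $\min\{D_{n-z},D_{n-2(z-m)^+}\}$ otherwise.*

*Proof.* If $n\le 2z$, apply Lemma 1 with $F,T,W_1,W_2$ empty and $Q$ split as evenly as possible between $Z_1$ and $Z_2$.

Otherwise put $d=\max\{z,2(z-m)\}$, so that the claimed capacity is $k=D_{n-d}$. If $d=z$, let $F$ be the $z$ largest forward links and let all $Z_i,W_i$ be empty. If $d>z$, let $F=\emptyset$, split the $d$ largest forward links equally between $Z_1$ and $Z_2$, and let $W_1=W_2=Q^R$. In both cases Lemma 1 gives the upper bound $k$.

The following three steps achieve it.

1. The source sends the shares. The sink lists the messages whose shares match what it received on at least $n-z$ links. Any $n-z$ shares determine a message, so there are at most $L=\binom nz$ candidates, and $x$ is one of them.
2. The sink chooses a list $J$ of $L^2$ coordinates, with repetition allowed, such that any two candidates differ somewhere on $J$. It sends $J$ on every feedback link.
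3. The source returns the $m$ lists it received, with the values of $x$ on each, reading a malformed list as a default one. It sends this reply on all $n>2z$ forward links, and the sink recovers it by majority.

Steps 2 and 3 use $O(\log N)$ symbols. If $J$ is among the returned lists, the reply identifies $x$. If not, all $m$ feedback links erred, so at most $z-m$ shares were altered. Only one message matches the received shares on all but $z-m$ links, because two such messages would have at least $n-2(z-m)\ge n-d$ shares in common. ∎

### B. Four-node and zig-zag networks

By a *zig-zag network* we mean an acyclic network in which $S$ is a directed path of reliable links starting at $s$, $S^c$ is such a path ending at $t$, and every other link crosses the cut. We use a variant of the guess-and-forward strategy of [1]. Instead of guessing which links are adversarial, a node reports one symbol that it knows was sent.

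**Theorem 3.** *Suppose that the capacity of each feedback link of a zig-zag network is at least the total capacity of the forward links upstream of it. Then the capacity of the network is the minimum $k$ of $r(T)$ over admissible partitions of $Q$.*

*Proof.* Lemma 1 gives the upper bound. For achievability, let each node pass everything it knows along its reliable path. By acyclicity, a node then knows everything known to the upstream nodes on its own side.

Each feedback link $w$ carries a copy of the word delivered by each forward link $e$ upstream of it. The head of $w$ compares the copy it receives with the word that was sent on $e$. Its *report on $(e,w)$* is a pair $(j,a)$. Here $j$ is the first position where the two words differ, or $1$ if they agree, and $a$ is the symbol sent on $e$ at position $j$. Thus a report is a true statement about what was sent, whether or not $w$ errs.

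Each forward link carries its share, followed by all reports known to its tail, in a fixed format. There are at most $|Q||Q^R|$ reports, so block length $N+O(\log N)$ suffices on the forward links. By hypothesis it then suffices on the feedback links.

Consider two runs, each with at most $z$ erring links, that look the same to $t$. Every forward link then delivers the same word in both. Partition $Q$ into the set $F$ of links that err in both runs, the sets $Z_i$ of links that err only in run $i$, and the set $T$ of links that err in neither. Let $W_i$ be the set of feedback links that err in run $i$. Condition (a) holds.

Suppose that (b) fails, say for $i=1$. Then some path from a link $e\in Z_1$ to a link $e'\in T$ contains a feedback link $w\notin W_1$. In run 1, the report $(j,a)$ on $(e,w)$ names a position where $e$ did not deliver $a$. This report travels on $e'$, which errs in neither run, so the same report is made in run 2. Hence in run 2, too, the symbol $a$ was sent at position $j$ of $e$ and was not delivered. This contradicts $e\in Z_1$.

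The partition is therefore admissible, and $r(T)\ge k$. The two messages have the same shares on $T$, so they are equal. Thus what $t$ receives determines the message. ∎

The four-node network of [1] has $S=\{s,B\}$ and $S^c=\{A,t\}$, with forward links $s\to A$ and $B\to t$ and feedback links $A\to B$. Here $k=C_z(Q)$. The proof of Theorem 1 gives $k\le C_z(Q)$. For the reverse inequality, take an admissible partition.

- If $T$ contains a link $B\to t$, then (b) forces $W_i=Q^R$ whenever $Z_i$ contains a link $s\to A$. The partition is therefore allowed in the definition of $C_z(Q)$.
- Otherwise, redistribute $Z_1\cup Z_2$, keeping both sizes, so that $Z_2$ has as many links $B\to t$ as possible. Both feedback sets in the definition of $C_z(Q)$ are then empty.

So the bound of Theorem 1 is achieved on this network whenever each feedback link has at least the total capacity of the links $s\to A$. The separate case analyses in [1] for at most $2z$ and for more than $2z$ links $B\to t$ are not needed. The results of [1, Section V] for smaller feedback capacities are not part of Theorems 1 and 2, and we do not reprove them.

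## V. Conclusion

The generalized cut-set bound follows from a single execution with two sources and one sink. The same argument weakens the hypothesis of the bound and covers networks with cycles, including the two-node network. On zig-zag networks with large feedback links the resulting bound is the capacity, with no condition on the number of forward links in each layer. It would be interesting to know whether the small-feedback bound of [5] can be combined with Lemma 1 in one construction of this kind.
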